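\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\lc}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lust}{lust}

\begin{document}

\title{Bases in fractional Sobolev spaces on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<1$ and $1\le p<\infty$. We prove that $W^{s,p}(\Omega)$ has an unconditional basis for every bounded domain $\Omega\subset\R^d$ if and only if $p=2$ or $s<1-(d-1)/p$. For these parameters the space is isomorphic to $\ell^p$ whenever $\Omega$ is a measurable set of positive measure. If $s>1-(d-1)/p$ and $p\ne1,2$, then on some bounded domain the space fails the approximation property, so it has no Schauder basis at all. This happens already in the plane.
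\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be measurable with $|\Omega|>0$, and let $0<s<1$, $1\le p<\infty$. The Sobolev--Slobodeckij space $W^{s,p}(\Omega)$ consists of the real-valued functions for which
\[
\|f\|_{W^{s,p}(\Omega)}^p=\int_\Omega|f|^p\,dx+\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{\alpha}}\,dx\,dy,\qquad \alpha:=d+sp,
\]
is finite. A \emph{domain} is a connected open set.

On $\R^d$ the basis properties of these spaces are well understood. There $W^{s,p}=B^s_{p,p}=F^s_{p,p}$ is isomorphic to $\ell^p$, and Triebel \cite{Tr73,Tr10} showed that the Haar system is an unconditional basis for $s<1/p$. Garrig\'os, Seeger and Ullrich \cite{GSU} used dyadic averaging operators to obtain the Schauder basis property in the scale $F^s_{p,q}$. For smooth domains there are spline bases \cite{CF}. More generally, if $|\Omega\cap B(x,r)|\gtrsim r^d$ for $x\in\Omega$ and $r\le1$, then a linear extension operator \cite{JW} makes $W^{s,p}(\Omega)$ a complemented subspace of $W^{s,p}(\R^d)$. This route cannot go further, because the density condition is also necessary for extension \cite{Zh}.

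The question behind this line of work is whether a Sobolev space always has a basis; see \cite{FJN,PW} for integer smoothness. We treat it for fractional smoothness, with no assumption on $\Omega$. We know of no earlier result in this generality. The answer changes at the line
\begin{equation}\label{line}
s=1-\frac{d-1}p,\qquad\text{that is,}\qquad \alpha=p+1 .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$, $0<s<1$ and $1\le p<\infty$. The following are equivalent.

(i) $W^{s,p}(\Omega)$ has an unconditional basis for every bounded domain $\Omega\subset\R^d$.

(ii) $W^{s,p}(\Omega)$ is isomorphic to $\ell^p$ for every measurable $\Omega\subset\R^d$ of positive measure.

(iii) Either $p=2$ or $s<1-\frac{d-1}p$.
\end{theorem}

Above the line \eqref{line} even conditional bases may fail to exist.

\begin{theorem}\label{nobasis}
Let $d\ge2$, $0<s<1$, $1<p<\infty$ and $s>1-\frac{d-1}p$. Every closed subspace of $\ell^p$ is isomorphic to a complemented subspace of $W^{s,p}(\Omega)$ for some bounded domain $\Omega\subset\R^d$. Consequently, if $p\neq2$, there is a bounded domain for which $W^{s,p}(\Omega)$ fails the approximation property and has no Schauder basis.
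\end{theorem}

Theorem \ref{main} covers all parameters. For conditional bases we leave two cases undecided: the line \eqref{line} when $p\ne2$, and $p=1$ when $d\ge2$.

The positive part comes from averaging operators whose scale varies from point to point. They give an atomic decomposition with constants independent of the set.

\begin{theorem}\label{atomic}
Let $\alpha<p+1$. For every $\Omega$ there are bounded operators $A:W^{s,p}(\Omega)\to\ell^p$ and $R:\ell^p\to W^{s,p}(\Omega)$ such that $RA$ is the identity and $\|A\|\,\|R\|\le C(d,s,p)$.
\end{theorem}

The line \eqref{line} is a one-dimensional phenomenon. Spread unit mass evenly over a segment and consider the double integral of a function with slope one. It behaves like $\int_0^1t^{p-\alpha}dt$. If this integral converges, then every measure admits good cutoff functions. If it diverges, then a finely dotted segment of tiny mass acts as an almost perfect wire, and any network can be built from such wires. Dotted wires can cross, which is why the plane is no exception.

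Some of the tools are borrowed. The scale function in \S\ref{pos} is modelled on the critical radius from the theory of Schr\"odinger operators \cite{Sh}. Lemma \ref{finitegraph} and Proposition \ref{infinitegraph} are discrete forms of the averaging argument in the lifting theorem of Godefroy and Kalton \cite{GK}. We also use three classical results.
\begin{itemize}
\item[(P)] Every infinite-dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$ \cite{Pe}.
\item[(U)] For a finite-dimensional space $F$, let $\lust(F)$ be the infimum of $\|S\|\|T\|$ over all factorizations $ST$ of the identity of $F$ through a space with a $1$-unconditional basis. If $p\ne2$, then $\lust(F)$ is unbounded as $F$ runs over the subspaces of the spaces $\ell^p_N$. This is the finite-dimensional form of the existence of subspaces of $L^p$ without local unconditional structure \cite{FKP,Bo,KT}.
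\item[(A)] If $p\ne2$, then $\ell^p$ has a closed subspace that fails the approximation property \cite{Da,Sz}.
\end{itemize}

We prove Theorem \ref{atomic} in \S\ref{pos}, Theorem \ref{main} in \S\ref{unc}, and Theorem \ref{nobasis} in \S\ref{opt}. We call $X$ a \emph{retract} of $Y$ with constant $C$ if there are operators $T:X\to Y$ and $S:Y\to X$ with $ST=I$ and $\|S\|\|T\|\le C$.

\section{Proof of Theorem \ref{atomic}}\label{pos}

In this section $\mu$ is Lebesgue measure restricted to $\Omega$, and $\delta=p+1-\alpha>0$. Implicit constants depend only on $d,s,p$.

\subsection*{\it The scale functions}
For $x\in\R^d$, $r>0$ and $n\in\Z$ put
\[
V(x,r)=\int\frac{d\mu(y)}{(r+|x-y|)^\alpha},\qquad \rho_n(x)=\inf\{r>0:V(x,r)\le2^n\}.
\]
Since $V(x,r)\lc r^{-sp}$, the number $\rho_n(x)$ is finite. It is positive at every density point of $\Omega$, hence $\mu$-a.e. Whenever it is positive, $V(x,\rho_n(x))=2^n$.

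Let $\theta=2^{-1/\alpha}$. We have $V(x',r+|x-x'|)\le V(x,r)$ and $V(x,\theta r)\le2V(x,r)$. Therefore
\begin{equation}\label{rho}
|\rho_n(x)-\rho_n(x')|\le|x-x'|,\qquad \rho_{n+1}\le\theta\rho_n .
\end{equation}
If $\rho_n(x)>0$, the definition of $V$ also gives
\begin{equation}\label{tail}
\mu\big(B(x,\rho_n(x))\big)\lc2^n\rho_n(x)^\alpha,\qquad
\int_{|y-x|>\rho_n(x)/2}\frac{d\mu(y)}{|x-y|^\alpha}\lc2^n .
\end{equation}

For each $n\ge0$ choose a maximal disjoint family of balls $B(z_k,\rho_n(z_k)/300)$ with $\rho_n(z_k)>0$. Set
\[
r_{n,k}=\rho_n(z_k)/100,\qquad B_{n,k}=B(z_k,r_{n,k}).
\]
By \eqref{rho} the balls $B_{n,k}$ cover $\{\rho_n>0\}$. A volume count shows that the balls $10B_{n,k}$ have bounded overlap for fixed $n$.

Suppose that $2B_{n,k}$ meets $2B_{n',l}$, where $n'\in\{n,n-1\}$. Evaluating \eqref{rho} at a common point gives $98r_{n,k}\le102r_{n',l}$. Hence
\begin{equation}\label{neighbors}
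r_{n,k}\le1.05\,r_{n',l},\qquad 3B_{n,k}\subset10B_{n',l}.
\end{equation}
In particular, for fixed $(n,k)$ the number of such $l$ is bounded.

\subsection*{\it Cutoff functions}
The hypothesis $\alpha<p+1$ enters only through the next lemma.

\begin{lemma}\label{cutoff}
For every ball $B=B(z,r)$ there is a Lipschitz function $\psi:\R^d\to[0,1]$, equal to $1$ on $B$ and to $0$ outside $2B$, such that for all $x\in\R^d$ and $0<h\le r$,
\[
\int_{|y-x|\le h}\frac{|\psi(x)-\psi(y)|^p}{|x-y|^\alpha}\,d\mu(y)\lc\Big(\frac hr\Big)^\delta\,\frac{\mu(3B)}{r^\alpha}.
\]
\end{lemma}

\begin{proof}
The proof works for any locally finite measure, so we may rescale to $r=1$. Let $\nu$ be the image of $\mu|_{3B}$ under $y\mapsto|y-z|$. By the weak type inequality for the maximal function on $\R$, the set
\[
G=\{w\in[1,2]:\ \nu([w-t,w+t])\le C_0t\,\mu(3B)\ \text{ for all }t>0\}
\]
has measure at least $1/2$, for a suitable absolute constant $C_0$. Define
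\[
\psi(x)=|G\cap[\,|x-z|,\infty)|\,/\,|G| .
\]

Fix $x$, and write $u=|x-z|$, $v=|y-z|$. Suppose that $|x-y|\le h$ and $\psi(x)\ne\psi(y)$. Then $y\in3B$, and some point of $G$ lies between $u$ and $v$. Moreover, the integrand is at most $2^p|u-v|^{p-\alpha}$.

If such a $y$ exists with $t/2<|u-v|\le t$, then some $w\in G$ has $|w-u|\le t$. All the corresponding $v$ lie in $[w-2t,w+2t]$. So these $y$ contribute $O(t^{p-\alpha+1}\mu(3B))$. Now sum over $t=h,h/2,h/4,\dots$
\end{proof}

Let $\psi_{n,k}$ be this function for the ball $B_{n,k}$, and put
\[
\varphi_{n,k}=\psi_{n,k}\prod_{l<k}(1-\psi_{n,l}).
\]
Then $\sum_k\varphi_{n,k}=1$ $\mu$-a.e. Only boundedly many factors matter in each product, namely those for which $2B_{n,l}$ meets $2B_{n,k}$.

The \emph{atoms of level $0$} are the functions $\varphi_{0,k}$. For $n\ge1$, the \emph{atoms of level $n$} are the products $\varphi_{n,k}\varphi_{n-1,l}$ for which $2B_{n,k}$ meets $2B_{n-1,l}$. To such an atom $a$ we attach the ball $B_a=B_{n,k}$, with radius $r_a$. We discard the atoms with $\mu(3B_a)=0$, which vanish $\mu$-a.e.

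For atoms of a fixed level the balls $3B_a$ have bounded overlap. By Lemma \ref{cutoff}, \eqref{tail} and \eqref{neighbors}, an atom of level $n$ satisfies
\begin{equation}\label{atomreg}
\int_{|y-x|\le h}\frac{|a(x)-a(y)|^p}{|x-y|^\alpha}\,d\mu(y)\lc2^n(h/r_a)^\delta,\qquad x\in\R^d,\quad h\le r_a/2 .
\end{equation}
For a family of coefficients $c=(c_a)$ define
\[
\|c\|_n^p=\sum_{a\text{ of level }n}|c_a|^p\mu(3B_a),\qquad \|c\|^p=\sum_{n\ge0}2^n\|c\|_n^p .
\]
This is a weighted $\ell^p$ norm.

\subsection*{\it Synthesis}

\begin{lemma}\label{synth}
We have $\big\|\sum_ac_aa\big\|_{W^{s,p}(\Omega)}\lc\|c\|$.
\end{lemma}

\begin{proof}
We may assume that $c$ is finitely supported. Let $g_n$ be the part of the sum of level $n$. Then $\|g_n\|_p\lc\|c\|_n$, which takes care of the $L^p$ norm.

Split the pairs $x\ne y$ into the sets
\[
\Delta_{-1}=\{|x-y|>\rho_0(x)\},\qquad \Delta_m=\{\rho_{m+1}(x)<|x-y|\le\rho_m(x)\},\quad m\ge0 .
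\]
Write $[g]_m^p$ for the part over $\Delta_m$ of the double integral of $g$. We claim that, with $\gamma=\min\{1,\delta/\alpha\}$,
\begin{equation}\label{bern}
[g_n]_m^p\lc2^{-\gamma|m-n|}\,2^n\|c\|_n^p .
\end{equation}
The lemma follows from this, by the triangle inequality in $n$ and Young's inequality on $\Z$.

Fix $m_0$ with $204\,\theta^{m_0}\le1/2$. On $\Delta_m$ we also have $|x-y|>\rho_{m+1}(y)/2$, by \eqref{rho}. So \eqref{tail} can be used in either variable, and gives $[g_n]_m^p\lc2^m\|g_n\|_p^p$. This proves \eqref{bern} for $m\le n+m_0$.

Let $m>n+m_0$, and suppose that $(x,y)\in\Delta_m$ and $a(x)\ne a(y)$ for an atom $a$ of level $n$. One of $x,y$ lies in $2B_a$, so
\[
|x-y|\le\theta^{m-n}\rho_n(x)\le\theta^{m-n}(102r_a+|x-y|).
\]
Thus $|x-y|\le204\,\theta^{m-n}r_a\le r_a/2$ and $x\in3B_a$. Each pair therefore involves only boundedly many atoms. By \eqref{atomreg},
\[
[g_n]_m^p\lc\sum_{a\text{ of level }n}|c_a|^p\mu(3B_a)\,2^n\theta^{\delta(m-n)} ,
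\]
which is \eqref{bern}.
\end{proof}

\subsection*{\it The averaging operators}
Let $f_{n,k}$ be the $\mu$-average of $f$ over $10B_{n,k}$, or zero if this ball has measure zero. Set
\[
\bE_nf=\sum_kf_{n,k}\,\varphi_{n,k},\qquad J_n(f)=\sum_k\int_{10B_{n,k}}|f-f_{n,k}|^p\,d\mu .
\]
By convexity, $\|f-\bE_nf\|_p^p\le J_n(f)$.

\begin{lemma}\label{jackson}
We have $\sum_{n\ge0}2^nJ_n(f)\lc\|f\|_{W^{s,p}(\Omega)}^p$.
\end{lemma}

\begin{proof}
Fix an integer $n_0\ge\alpha+1$. Let $z$ be the center of $B=B_{n,k}$, and put $\rho=\rho_n(z)$ and $\rho'=\rho_{n-n_0}(z)\ge\rho$. The part of the integral $V(z,\rho)=2^n$ over $|y-z|>\rho'$ is at most $2^\alpha V(z,\rho')\le2^{n-1}$. So the measure
\[
d\sigma(y)=\mathbf 1_{\{|y-z|\le\rho'\}}\,(\rho+|y-z|)^{-\alpha}\,d\mu(y)
\]
has mass at least $2^{n-1}$. Comparing $f$ with its $\sigma$-average, we get
\[
2^n\int_{10B}|f-f_{n,k}|^p\,d\mu\lc\int_{10B}\int|f(x)-f(y)|^p\,d\sigma(y)\,d\mu(x).
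\]
Here $|x-z|\le\rho/10$. By \eqref{rho}, the density of $\sigma$ at $y$ is therefore at most $2^\alpha K_n(x,y)$, where
\[
K_n(x,y)=\mathbf 1_{\{|x-y|\le2\rho_{n-n_0}(x)\}}\,(\rho_n(x)+|x-y|)^{-\alpha}.
\]

In view of the bounded overlap, it remains to show that $\sum_nK_n(x,y)\lc t^{-\alpha}$, where $t=|x-y|$. By \eqref{rho}, the indices with $\rho_n(x)\ge t$ contribute at most $2t^{-\alpha}$. Again by \eqref{rho}, only boundedly many $n$ satisfy $\rho_n(x)<t\le2\rho_{n-n_0}(x)$, and each of them contributes at most $t^{-\alpha}$.
\end{proof}

\subsection*{Proof of Theorem \ref{atomic}, conclusion}
By Lemma \ref{jackson}, $\bE_nf\to f$ in $L^p$. Moreover,
\[
\bE_nf-\bE_{n-1}f=\sum_{k,l}(f_{n,k}-f_{n-1,l})\,\varphi_{n,k}\varphi_{n-1,l}\qquad\mu\text{-a.e.}
\]
Define $c=Af$ by $c_a=f_{0,k}$ at level $0$, and by $c_a=f_{n,k}-f_{n-1,l}$ at level $n\ge1$. Then $\|c\|_0\lc\|f\|_p$. For $n\ge1$,
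\[
|c_a|^p\mu(3B_a)\lc\int_{3B_a}|f-f_{n,k}|^p\,d\mu+\int_{3B_a}|f-f_{n-1,l}|^p\,d\mu .
\]
By \eqref{neighbors} and the bounded overlap, $\|c\|_n^p\lc J_n(f)+J_{n-1}(f)$. Hence $\|Af\|\lc\|f\|_{W^{s,p}(\Omega)}$. The operator $Rc=\sum_ac_aa$ is bounded by Lemma \ref{synth}, and $RAf=f$. \qed

\section{Unconditional bases}\label{unc}

For the converse we pass from subspaces of $\ell^p$ to graphs, from graphs to atomic measures, and from atomic measures to domains.

\subsection*{\it Graphs}
A graph $G$ will be countable and locally finite, with a weight $w_e>0$ on each edge. For a function $u$ on its vertices put
\[
D_G(u)=\sum_{e=\{v,v'\}}w_e\,|u(v)-u(v')|^p .
\]
If $G$ is connected, $\dot W(G)$ is the space of functions modulo constants with finite norm $D_G^{1/p}$. We normalize its elements to vanish at a fixed vertex $o$. In the constructions below, loops and edges of weight zero are omitted, and the weights of parallel edges are added.

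\begin{lemma}\label{finitegraph}
Every subspace $F$ of $\ell^p_N$ is a retract of $\dot W(G)$, with constant $8$, for some finite connected graph $G$.
\end{lemma}

\begin{proof}
Write $F=\{(\inn\xi{y_i})_{i\le N}:\xi\in\R^k\}$, with $k=\dim F$. After a small perturbation and a rescaling we may assume $y_i\in\Z^k$. It then suffices to obtain the constant $4$.

Let $\nu$ be the uniform probability measure on $\{1,\dots,L\}^k$. For $y\in\Z^k$ put
\[
A_yu=\int\big(u(x+y)-u(x)\big)\,d\nu(x),
\]
and let $Su=(A_{e_1}u,\dots,A_{e_k}u)\in\R^k$. Write $y_i$ as a sum of vectors $\pm e_j$. A fixed translation changes $\nu$ by $O(1/L)$ in total variation. Therefore
\[
A_{y_i}u-\inn{Su}{y_i}=\sum_e\beta_{i,e}\,du(e),\qquad\sum_{i,e}|\beta_{i,e}|=O(1/L).
\]
Here $e$ runs over the unit edges of a large box in $\Z^k$, and $du(e)$ is the increment of $u$ along $e$.

Take this box as the vertex set. Give the edge $\{x,x+y_i\}$ the weight $\nu(\{x\})$. Give each unit edge $e$ the weight $\eta+\sum_i|\beta_{i,e}|$, where $\eta>0$ is so small that these weights still have sum $O(1/L)$. For large $L$, H\"older's inequality gives $\|Su\|_F\le2D_G(u)^{1/p}$. The linear function $T\xi=\inn\xi\cdot$ satisfies $D_G(T\xi)\le2\|\xi\|_F^p$, and $ST=I$.
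\end{proof}

\subsection*{\it Wires}
For a purely atomic measure $\mu$ on $\R^d$ put
\[
\cE_\mu(f)=\iint_{x\ne y}\frac{|f(x)-f(y)|^p}{|x-y|^\alpha}\,d\mu(x)\,d\mu(y),\qquad
\|f\|_{X(\mu)}^p=\int|f|^p\,d\mu+\cE_\mu(f).
\]

\begin{lemma}\label{wire}
Let $z_0,\dots,z_k$ be distinct points with $|z_i-z_j|\le C_1|i-j|/k$. Suppose that $\mu$ has mass at least $a$ at $z_0$ and at $z_k$, and mass at least $a/k$ at the other $z_i$. Then
\[
\cE_\mu(f)\ge c\,a^2\,\Big(k^{\alpha-p-1}\sum_{j=1}^kj^{p-\alpha}\Big)\,|f(z_k)-f(z_0)|^p ,
\]
where $c>0$ depends only on $C_1,\alpha,p$. If $\alpha\ge p+1$, the factor in parentheses tends to infinity with $k$.
\end{lemma}

\begin{proof}
Write $f_i=f(z_i)$ and fix $1\le j\le k$. For each residue class modulo $j$, go from $0$ to $k$ through the indices of that class. This takes at most $3k/j$ steps. Apply H\"older's inequality and add over the $j$ classes:
\[
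\frac{j^p\,|f_k-f_0|^p}{(3k)^{p-1}}\le\sum_{0<i<k-j}|f_{i+j}-f_i|^p+\sum_{i=1}^j\big(|f_i-f_0|^p+|f_k-f_{k-i}|^p\big).
\]
Multiply by $j^{-\alpha}$ and sum over $j$. On the right, an interior pair at index distance $i$ gets the coefficient $i^{-\alpha}$. A pair containing an end point gets a coefficient $O(i^{1-\alpha})=O(k\,i^{-\alpha})$. In $\cE_\mu$ these pairs have coefficients at least $c\,a^2k^{\alpha-2}i^{-\alpha}$ and $c\,a^2k^{\alpha-1}i^{-\alpha}$, respectively. This gives the claim.
\end{proof}

Let $O$ be the open unit cube, with finitely many (possibly no) disjoint closed cubes removed from it. For $d\ge2$ this set is connected.

\begin{proposition}\label{device}
Let $d\ge2$ and $\alpha\ge p+1$. Let $H$ be a finite graph whose vertices are points of $\partial O$, each interior to a face. There are compact sets $K_v$ with $v\in K_v\subset O\cup\{v\}$, independent of the weights of $H$, with the following property.

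For every $0<\e<1$ there are a finitely supported measure $\mu$ of mass at most $\e$ and a map $\ell$ from its atoms to the vertices of $H$. Every vertex $v$ is an atom with $\ell(v)=v$, every atom $x$ lies in $K_{\ell(x)}$, and
\begin{align}
D_H(f)&\le3^{p-1}\cE_\mu(f)&&\text{for all $f$ on the atoms},\label{low}\\
\cE_\mu(u\circ\ell)&\le D_H(u)+\e\,(\osc u)^p&&\text{for all $u$ on the vertices}.\label{up}
\end{align}

Let $\sigma$ be the least distance between two atoms, or between $\partial O$ and an atom that is not a vertex. If $\alpha>p+1$ and all weights equal $\Lambda\ge1$, we can achieve
\begin{equation}\label{poly}
\sigma\ge c\,(\e/\Lambda)^C,
\end{equation}
with $c,C>0$ independent of $\e$ and $\Lambda$.
\end{proposition}

\begin{proof}
For each edge $e$ join its end points by a simple polygonal arc $\Gamma_e$ that otherwise lies in $O$. Choose the arcs so that any two have only finitely many common points. On $\Gamma_e$ mark a point that is interior to a segment and lies on no other arc. It divides $\Gamma_e$ into two closed halves. Let $K_v$ be the union of $\{v\}$ and the halves ending at $v$. Constants below may depend on the arcs, but not on $\e$ or the weights.

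\emph{Heavy atoms.} Put mass $m$ at every vertex. For each edge $e$ put mass $m$ at two points $x_e,y_e\in\Gamma_e$, placed symmetrically about the marked point. Their distance $h_e$ is defined by $2m^2h_e^{-\alpha}=w_e$. Each is labelled by the vertex of its half. We take $m=c\min\{\e,\min_ew_e^{1/2}\}$ with $c$ small.

The pairs $\{x_e,y_e\}$ contribute exactly $D_H(u)$ to $\cE_\mu(u\circ\ell)$. All other pairs of heavy atoms are separated by a fixed distance. They contribute at most $\frac\e2(\osc u)^p$.

\emph{Light atoms.} Removing the gaps between $x_e$ and $y_e$ leaves subarcs $\gamma_1,\dots,\gamma_J$. Each of them joins a vertex to a heavy atom with the same label. We fill them one after another.

Let $d_j$ be the minimum of $1$ and the distance from $\gamma_j$ to the atoms already placed that have a different label. Put $a_j=c\,m\,d_j^\alpha$. Parametrize $\gamma_j$ by $[0,1]$ with constant speed. For $0<i<k_j$ put mass $a_j/k_j$ at a parameter within $1/(4k_j)$ of $i/k_j$, and give this atom the label of the ends of $\gamma_j$.

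The arcs are polygonal and meet in a bounded number of points. So we can choose these atoms at distance at least $c/k_j$ from all other arcs and from $\partial O$. This ensures that
\[
d_j\ge c\min\{\min_eh_e,\ 1/k_1,\dots,1/k_{j-1}\}>0 .
\]
By Lemma \ref{wire} we can take $k_j$ so large that the pairs of atoms on $\gamma_j$ contribute to $\cE_\mu(f)$ at least $w_e$ times the $p$-th power of the increment of $f$ between the ends of $\gamma_j$. Here $e$ is the edge with $\gamma_j\subset\Gamma_e$.

Each increment $f(v)-f(v')$ along an edge is the sum of the increments along two subarcs and one gap. This gives \eqref{low}.

The total mass is at most $\e$. The pairs formed by a light atom on $\gamma_j$ and an earlier atom contribute at most $2a_jd_j^{-\alpha}(\osc u)^p$ to $\cE_\mu(u\circ\ell)$. For small $c$ this is at most $\frac\e{2J}(\osc u)^p$, and \eqref{up} follows.

Finally, if $\alpha>p+1$, it is enough to take $k_j\approx(\Lambda/a_j^2)^{1/(\alpha-p-1)}$. By induction on $j\le J$, all of $h_e$, $a_j$ and $1/k_j$ are then bounded below by $c(\e/\Lambda)^C$. Since $\sigma\ge c\min_{e,j}\{h_e,1/k_j\}$, we obtain \eqref{poly}.
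\end{proof}

\subsection*{\it From measures to domains}
Let $\mu=\sum_im_i\delta_{x_i}$ have bounded support, and let $B_i$ be the ball with center $x_i$ and volume $m_i$. We call $\mu$ \emph{separated} if the radius of each $B_i$ is at most one fifth of the distance from $x_i$ to the other atoms.

\begin{lemma}\label{domain}
Let $\mu$ be separated, and let $Z$ be the set of accumulation points of its atoms. Suppose that $U\setminus Z$ is connected for some open ball $U$ containing the closure of $\bigcup_iB_i$. Then $X(\mu)$ is a retract of $W^{s,p}(\Omega)$ for a bounded domain $\Omega$.
\end{lemma}

\begin{proof}
Let $\Omega_0=\bigcup_iB_i$. If $x\in B_i$, $y\in B_j$ and $i\ne j$, then $|x-y|\approx|x_i-x_j|$. So $X(\mu)$ is isomorphic to the subspace of $W^{s,p}(\Omega_0)$ of functions that are constant on each ball. By Jensen's inequality, averaging over the balls maps $W^{s,p}(\Omega)$ boundedly into $X(\mu)$ for every $\Omega\supset\Omega_0$. It remains to connect the balls without losing the embedding.

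The balls $2B_i$ are disjoint and form a locally finite family in $\R^d\setminus Z$. Choose $\chi_i\in C_c^\infty(2B_i)$ equal to $1$ on $B_i$, and set $Tf=\sum_if(x_i)\chi_i$. Let $\|f\|_{X(\mu)}\le1$. Then $|f(x_i)|\le m_i^{-1/p}$. Hence $Tf$ and $\nabla Tf$ are bounded on each compact subset of $\R^d\setminus Z$, uniformly in $f$.

Join $x_j$ to $x_{j+1}$ by an arc in $U\setminus Z$, and fix a compact neighborhood $N_j\subset U\setminus Z$ of this arc. Let $C_j\subset N_j$ be a thin connected open neighborhood of the arc, and put $\Omega=\Omega_0\cup\bigcup_jC_j$.

If the $C_j$ are thin enough, then $\int_\Omega|Tf|^p\le2$. In that case
\[
\int_\Omega\frac{|Tf(x)-Tf(y)|^p}{|x-y|^\alpha}\,dy\le A_j,\qquad x\in N_j,
\]
with $A_j$ independent of $f$ and of the sets $C_i$. Indeed, for $y$ near $x$ we use the gradient bound and $s<1$, and for the other $y$ we use the $L^p$ bound. If also $|C_j|\le2^{-j}/A_j$, then the pairs with a point outside $\Omega_0$ add at most $2$ to the double integral. So $T$ is bounded.
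\end{proof}

\subsection*{Proof of Theorem \ref{main}, conclusion}
The space $W^{s,p}(\Omega)$ is separable and infinite-dimensional. So (iii) implies (ii): for $p=2$ it is a Hilbert space, and for $\alpha<p+1$ we apply Theorem \ref{atomic} and (P). Clearly (ii) implies (i).

Suppose that (iii) fails. Then $p\ne2$ and $\alpha\ge p+1$, and hence $d\ge2$. By (U) and Lemma \ref{finitegraph} there are finite connected graphs $G_n$ with $\lust(\dot W(G_n))\to\infty$. Place the vertices of $G_n$ on a face of the unit cube. Let $\mu_n,\ell_n$ be given by Proposition \ref{device}, with $\e$ so small that $\e(\osc u)^p\le D_{G_n}(u)$ for all $u$.

Choose disjoint balls $B(z_n,r_n)$ converging to a point. Transport $\mu_n$ by the map $x\mapsto z_n+t_nx$, and multiply its masses by $\kappa_nt_n^d$. Let $\mu$ be the sum of these measures. We first choose $\kappa_n\le1$ so that $\kappa_n\mu_n$ is separated. For small $t_n$, the $n$-th piece then lies in $B(z_n,r_n/2)$, and $\mu$ is separated and has mass at most $1$.

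For $u\in\dot W(G_n)$ let $Tu=u\circ\ell_n$ on the $n$-th piece, and $Tu=0$ elsewhere. By \eqref{up},
\[
\|Tu\|_{X(\mu)}^p\le2\kappa_n^2t_n^{d-sp}D_{G_n}(u)+C\kappa_nt_n^d\,r_n^{-\alpha}\max|u|^p\le3\kappa_n^2t_n^{d-sp}D_{G_n}(u)
\]
if $t_n$ is small enough. Let $Sf$ be the restriction of $f$ to the transported vertices. By \eqref{low},
\[
\kappa_n^2t_n^{d-sp}D_{G_n}(Sf)\le3^{p-1}\|f\|_{X(\mu)}^p .
\]
So every $\dot W(G_n)$ is a retract of $X(\mu)$ with constant $3$.

By Lemma \ref{domain} these spaces are retracts of a single space $W^{s,p}(\Omega)$, with a uniform constant. An unconditional basis of $W^{s,p}(\Omega)$ would bound $\lust(\dot W(G_n))$. Hence (i) fails. \qed

\section{Failure of Schauder bases away from the critical line}\label{opt}

Theorem \ref{nobasis} follows from the next two propositions. For its last assertion, recall that the approximation property holds in every space with a Schauder basis and passes to retracts, and apply (A).

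\begin{proposition}\label{infinitegraph}
Let $1<p<\infty$. Every closed subspace $X$ of $\ell^p$ is a retract of $\dot W(G)$ for some infinite connected graph $G$.
\end{proposition}

\begin{proposition}\label{realize}
Let $d\ge2$ and $\alpha>p+1$. For every infinite connected graph $G$, the space $\dot W(G)$ is a retract of $W^{s,p}(\Omega)$ for some bounded domain $\Omega\subset\R^d$.
\end{proposition}

\subsection*{\it Proof of Proposition \ref{infinitegraph}}
We may assume that $X$ is infinite-dimensional, since a finite-dimensional space is a retract of every infinite-dimensional one.

\emph{Generators.} Let $\Gamma\subset X^*$ be the rational span of the coordinate functionals, and enumerate its nonzero elements as $\gamma_1,\gamma_2,\dots$ The restriction map $\ell^{p'}\to X^*$ is a quotient map. So $\Gamma$ is dense in $X^*$. Moreover, $\gamma_j$ is a finite rational combination of coordinate functionals, with coefficients of $\ell^{p'}$ norm at most $2\|\gamma_j\|$, plus a remainder $\|\gamma_j\|\gamma_j'$ with $\|\gamma_j'\|\le2^{-j}$.

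List the coordinate functionals and the $\gamma_j'$ in a single sequence $(y_i)_{i\ge1}$. Then
\begin{equation}\label{gen1}
\sum_i|\inn\xi{y_i}|^p\le2\|\xi\|^p,\qquad\xi\in X,
\end{equation}
and every $\gamma\in\Gamma$ is a finite sum
\begin{equation}\label{gen2}
\gamma=\sum_ic_iy_i\qquad\text{with }\|c\|_{p'}\le3\|\gamma\| .
\end{equation}

\emph{Measures.} Choose an algebraic basis $(e_j)_{j\ge1}$ of $Y=\operatorname{span}\{y_i\}$ with $\|e_j\|=2^{-j}$. Identify each $y\in Y$ with its finite sequence of coordinates. On $K=[0,1]^{\mathbb N}$ define $x(t)=\sum_jt_je_j\in X^*$.

Let $\nu$ be the infinite product of a probability measure with density in $C_c^\infty(0,1)$. For $y\in Y$ and small $h$, the translate $\nu_{hy}$ is a measure on $K$. The limit
\[
L(y)=\lim_{h\to0}(\nu_{hy}-\nu)/h
\]
exists in total variation and is linear in $y$. It has total mass zero, and
\begin{equation}\label{lift}
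\int\inn\xi{x(t)}\,dL(y)(t)=\inn\xi y,\qquad\xi\in X .
\end{equation}
Choose $h_i>0$ so that $\nu_i=\nu_{h_iy_i}$ and $\eta_i=L(y_i)-(\nu_i-\nu)/h_i$ satisfy $\|\eta_i\|\le4^{-i}$. Put
\[
\omega=dt+\nu+\sum_i\big(2^i|\eta_i|+2^{-i}\nu_i\big),
\]
where $dt$ is the product Lebesgue measure. Then $\omega(K)\le4$, and each $|L(y)|$ is at most a constant multiple of $\omega$.

\emph{The graph.} For $n\ge0$ let $\mathcal P_n$ be the partition of $K$ by dyadic intervals of length $2^{-n}$ in the first $n$ coordinates. The vertices of $G$ are the cells of all these partitions, and $o=K$. A function $u$ on the vertices defines step functions $u_n$ on $K$, with $u_0=0$.

Join each $P\in\mathcal P_{n+1}$ to its parent by an edge of weight $2^{np/2}\omega(P)$. Then $\|u_{n+1}-u_n\|_{L^p(\omega)}\le2^{-n/2}D_G(u)^{1/p}$. So $u_n$ converges to a function $u^*$, and
\begin{equation}\label{trace}
\|u^*-u_n\|_{L^1(\omega)}\le C2^{-n/2}D_G(u)^{1/p},\qquad n\ge0 .
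\end{equation}

Choose $n_1<n_2<\cdots$ with $2^{-n_i/2}\le4^{-i}h_i$. For each $i$ add edges between the cells of $\mathcal P_{n_i}$, so that their contribution to $D_G(u)$ is
\[
D_i(u)=h_i^{-p}\int|u_{n_i}(t+h_iy_i)-u_{n_i}(t)|^p\,d\nu(t).
\]
The resulting graph is connected and locally finite.

\emph{The operators.} Pick a point $t_P$ in each cell $P$, and put $T\xi(P)=\inn\xi{x(t_P)-x(t_K)}$. For $P\in\mathcal P_n$ the set $x(P)$ has diameter at most $2^{1-n}$. So the edges between parents and children contribute $O(\|\xi\|^p)$ to $D_G(T\xi)$, and
\[
D_i(T\xi)^{1/p}\le|\inn\xi{y_i}|+C2^{-i}\|\xi\| .
\]
By \eqref{gen1}, $T$ is bounded.

For $u\in\dot W(G)$ and $y\in Y$ put $\inn{Su}y=\int u^*\,dL(y)$. We use $L(y_i)=\eta_i+(\nu_i-\nu)/h_i$, and replace $u^*$ by $u_{n_i}$ in the second term. We have $|\eta_i|\le2^{-i}\omega$ and $\nu+\nu_i\le2^{i+1}\omega$. Hence \eqref{trace} gives
\[
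|\inn{Su}{y_i}|\le D_i(u)^{1/p}+C2^{-i}D_G(u)^{1/p}.
\]
By \eqref{gen2} and H\"older's inequality, $|\inn{Su}\gamma|\le C\|\gamma\|D_G(u)^{1/p}$ for $\gamma\in\Gamma$. Thus $Su$ extends from $\Gamma$ to an element of $X^{**}=X$, and $S$ is bounded. Finally, $ST=I$ by \eqref{lift}. \qed

\subsection*{\it Proof of Proposition \ref{realize}}
The weights of $G$ may grow arbitrarily fast, whereas the density of Lebesgue measure is fixed. We therefore realize remote parts of $G$ in many parallel copies, at small scales along a Cantor set.

\emph{The Cantor set.} Divide the unit cube into $M=L^d$ congruent cubes. In each of them take the concentric closed cube of side $\lambda=1/(4L)$. Call these the children of the unit cube, and let $O$ be the open unit cube with the children removed. Choose $L$ so large that
\[
\tau:=M\lambda^{d-sp}=4^{-d}(4L)^{sp}>1 .
\]
Note that $q:=(M\lambda^\alpha)^{1/2}<1$. Iteration gives $M^j$ cubes of generation $j$, of side $\lambda^j$. Each such cube $Q$ contains a similar copy $O_Q$ of $O$.

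Suppose that $Q\ne Q'$ and that neither is a child of the other. If the smallest cube of the construction containing both has generation $h$, then
\begin{equation}\label{far}
\operatorname{dist}(O_Q,O_{Q'})\ge c\lambda^h .
\end{equation}

\emph{Finite graphs.} Let $V_n$ be the finite set of vertices of $G$ within $n$ steps of $o$. For $n\ge1$ let $\cL_n$ be the set of edges that lie in $V_n$ but not in $V_{n-1}$. Put
\[
A_n=1+\sum_{e\in\cL_n\cup\cL_{n+1}}w_e ,
\]
and choose $N_n\ge1$ with $(\osc_{V_n}u)^p\le N_nD_G(u)$ for all $u$. Assign to the vertices of $G$ distinct points in the interior of one face of the unit cube. By similarity, each cube $Q$ then has a point $v_Q\in\partial Q$ for each vertex $v$.

We shall choose integers $0=j_1<j_2<\cdots$. If $j_n\le j<j_{n+1}$, we say that generation $j$ has \emph{stage} $n$ and \emph{index} $i=j-j_n+1$. For a cube $Q$ of this generation we define a graph $H_j$ on points of $\partial O_Q$.
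\begin{itemize}
\item Its vertices are the points $v_{Q'}$, for the children $Q'$ of $Q$ and $v\in V_n$, together with the \emph{inputs} $v_Q$. The inputs are taken for $v\in V_{n-1}$ if $i=1$, and for $v\in V_n$ if $i\ge2$.
\item Each input $v_Q$ is joined to each $v_{Q'}$ by an edge of weight $\Lambda_j=A_ni^{2p}$.
\item If $i=1$, we add a copy of $\cL_n$, with the original weights, on the points $v_{Q'}$ of each child $Q'$.
\end{itemize}
Apart from the weights, each stage has only two different graphs. Fix the sets $K_v$ of Proposition \ref{device} for them, in the unit cube, and transport these sets to each $Q$. Every vertex of $H_j$ comes from a vertex of $G$. Hence so does every such set, and we call that vertex of $G$ its \emph{name}.

A set belonging to $Q$ can meet a set belonging to a child of $Q$ only at a shared vertex, and then the names agree. By compactness there is $0<\rho_n\le1$ with the following property. If the child has stage $n$ and $Q$ has generation $h$, then two such sets with different names have distance at least $\rho_n\lambda^h$. This number can be chosen independently of $j_2,j_3,\dots$

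\emph{The measure.} Apply Proposition \ref{device} to $H_j$, in the unit cube, with
\[
\e_j=2^{-n}i^{-2}\rho_n^\alpha/N_n .
\]
Let $\mu_j$ be the resulting measure and $\sigma_j$ its separation. By \eqref{poly}, $\sigma_j\ge c_ni^{-C_n}$, where $c_n,C_n$ do not depend on $j_2,j_3,\dots$ Choosing $j_2,j_3,\dots$ large enough, we therefore obtain
\begin{equation}\label{slow}
\sigma_j\ge c\,\tau^{-j/(2d)}\qquad\text{for all }j\ge0 .
\end{equation}

Transport $\mu_j$ to each cube $Q$ of generation $j$, and multiply its masses by
\[
b_j=\kappa M^{-j}q^j=\kappa\lambda^{jd}\tau^{-j/2}.
\]
Call the result $\mu_Q$, and let $\mu=\sum_Q\mu_Q$. Masses at shared vertices are added. Each atom $x$ inherits the name of its set $K_{\ell(x)}$, and at shared vertices this is consistent.

By \eqref{far} and \eqref{slow}, an atom of generation $j$ has distance at least $c\lambda^j\tau^{-j/(2d)}$ from all other atoms. Its mass is $O(\kappa\lambda^{jd}\tau^{-j/2})$. So $\mu$ is separated if $\kappa$ is small. Its atoms accumulate only on the Cantor set. The complement of this set in a large ball is connected, because this holds for the union of the cubes of each generation. By Lemma \ref{domain}, it now suffices to show that $\dot W(G)$ is a retract of $X(\mu)$.

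The masses were chosen so that $M^jb_j^2\lambda^{-j\alpha}=\kappa^2$. Let $E_j(f)$ be the average, over the cubes $Q$ of generation $j$, of $\cE_{\mu_j}$ applied to the pull-back of $f$ from $Q$. Then
\begin{equation}\label{diag}
\sum_Q\cE_{\mu_Q}(f)=\kappa^2\sum_jE_j(f).
\end{equation}

\emph{The operator $T$.} Let $Tu$ be the value of $u$ at the name of an atom, and let $D_G(u)\le1$. The edges of weight $\Lambda_j$ join points with the same name. Also $\sum_j\e_jN_n\rho_n^{-\alpha}\le2$, where $n$ denotes the stage of $j$. So \eqref{up} gives $\sum_jE_j(Tu)\le M+2$. Likewise
\[
\int|Tu|^p\,d\mu\le\sum_jM^jb_j\,\e_jN_n\le2\kappa .
\]

It remains to bound the interaction of $\mu_Q$ and $\mu_{Q'}$ for $Q\ne Q'$. Let their generations be $j\le j'$, let $n$ be the stage of $j'$, and let $h\le j$ be the generation of the smallest cube containing both. There are at most $M^{j+j'-h}$ such pairs of cubes. Only atoms with different names contribute. They have distance at least $c\rho_n\lambda^h$, by \eqref{far} and the choice of $\rho_n$. So the contribution for fixed $h,j,j'$ is at most
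\[
CN_n\,M^{j+j'-h}\,b_j\,b_{j'}\e_{j'}\,(\rho_n\lambda^h)^{-\alpha}=C\kappa^2\,\e_{j'}N_n\rho_n^{-\alpha}\,q^{\,j+j'-2h}.
\]
Since $q<1$, the sum over $h\le j\le j'$ converges. Hence $T$ is bounded.

\emph{The operator $S$.} For $f\in X(\mu)$ let $F_j(v)$ be the average of $f(v_Q)$ over the cubes $Q$ of generation $j$. This is defined for the input names $v$ of generation $j$. By \eqref{low} and Jensen's inequality,
\begin{equation}\label{drift}
\Lambda_j|F_{j+1}(v)-F_j(v)|^p\le CE_j(f),
\end{equation}
and
\begin{equation}\label{layer}
\sum_{e=\{v,v'\}\in\cL_n}w_e|F_{j_n+1}(v)-F_{j_n+1}(v')|^p\le CE_{j_n}(f).
\end{equation}
Put $Sf(o)=F_0(o)$, and $Sf(v)=F_{j_n+1}(v)$ for $v\in V_n\setminus V_{n-1}$. Then $ST=I$.

An end point $v$ of an edge in $\cL_n$ is $n$ or $n-1$ steps from $o$. In the first case $Sf(v)=F_{j_n+1}(v)$. In the second case we telescope \eqref{drift} through generations of stages $n-1$ and $n$. Since $\Lambda_j=A_ni^{2p}$ at stage $n$ and $\sum_ii^{-2}<\infty$, we get
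\[
\Big(\sum_{e\in\cL_n}w_e\Big)\,|Sf(v)-F_{j_n+1}(v)|^p\le C\sum_{j\text{ of stage }n-1\text{ or }n}E_j(f).
\]
Combine this with \eqref{layer} and sum over $n$. By \eqref{diag},
\[
D_G(Sf)\le C\sum_jE_j(f)\le C\kappa^{-2}\cE_\mu(f).
\]
This proves Proposition \ref{realize}, and with it Theorem \ref{nobasis}. \qed

\medskip
On the line \eqref{line} the gain in Lemma \ref{wire} is only logarithmic. We then lose \eqref{poly}, and with it \eqref{slow}. This is why the critical line is covered by Theorem \ref{main} but not by Theorem \ref{nobasis}.

\end{document}
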